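# Short Proofs of the Filtered and Cylindrical Positivstellensätze for Semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Schmüdgen and Schötz on Non-Archimedean semirings: the filtered Positivstellensatz and the denominator-free Positivstellensatz for cylindrical extensions. Both are derived from one algebraic identity and one application of Zorn's lemma. No earlier Positivstellensatz and no theorem of functional analysis is used. The cylindrical theorem is obtained for algebras that need not be finitely generated, for modules of semirings, and without raising the degree in the additional variable.

## 1. Introduction

The Archimedean Positivstellensatz for semirings, which goes back to J.L. Krivine [Kv64], turns strict positivity on characters into membership in a cone. K. Schmüdgen and M. Schötz [SS22] carried it beyond the Archimedean case in two main theorems. Their filtered Positivstellensatz [SS22, Theorem 9.9] gives certificates with a denominator for elements that are positive on characters and have a positive symbol. Their cylindrical Positivstellensatz [SS22, Theorem 11.1] gives certificates without denominator for polynomials in one variable over a finitely generated algebra with an Archimedean semiring.

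Our purpose is to prove both theorems directly from the definitions (Theorems 4.1 and 5.1).

Everything rests on the following observation (Lemma 3.1). If a convex cone $\mathcal Q$ with order unit $u$ is invariant under an Archimedean semiring $\mathcal S$, then for every $b$,
$$
x\in(\mathcal Q+\mathcal S b)\cap(\mathcal Q-\mathcal S b)\quad\Longrightarrow\quad x+\varepsilon u\in\mathcal Q\ \text{ for all }\varepsilon>0 .
$$
In other words, a case distinction on the sign of $b$ can be removed at an arbitrarily small cost. A suitable maximal cone therefore decides the sign of every element, and so it yields a character (Theorem 3.2).

The gain is largest for cylinders. The proof in [SS22] starts from the Positivstellensatz for Archimedean quadratic modules and transfers it to semirings. It then passes through the filtered Positivstellensatz, cancels the denominator over a simplex by means of filtered simplicial cones, and reduces the general case to the simplex by three compactness lemmas and additional variables. The earlier cylinder theorems of V. Powers [Po04] and of P. Escorcielo and D. Perrucci [EP18] also go through a simplex, where they use Pólya's theorem.

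We need none of these steps. The polynomials of degree at most $2k$ in $z$ form a module in which $(1+z^2)^k$ is an order unit. Theorem 3.2 applies to this module, and no denominator ever appears. The argument also answers the question in [SS22, Section 11] whether finite generation can be dropped.

For the filtered Positivstellensatz we keep the idea of passing to an Archimedean situation, and we make the same distinction of two cases as in [SS22, Lemma 9.11]. The auxiliary polynomial algebra is replaced by an algebra of fractions, in the spirit of M. Marshall [M01]. The quoted theorem on quadratic modules and its transfer to semirings are replaced by Section 3.

Section 3 has two close predecessors. Maximal cones and Dedekind cuts are the method of E. Becker and N. Schwartz [BS83]; see also [PD01, Chapter 5] and [M08, Chapter 5]. That method first produces a certificate with an unknown multiplier and then removes the multiplier by a descent. Our identity is a variant of this descent, arranged so that a single stage suffices. The statement of Theorem 3.2 is essentially known. For ideals it follows from work of S. Burgdorf, C. Scheiderer and M. Schweighofer [BSS12, Corollary 2.7 and Proposition 4.1], who build on results of D. Handelman and use convex separation and the Krein–Milman theorem. Order units in modules of polynomials also occur in work of J. Wang [W26] on bounded affine parameters.

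Section 2 fixes the terminology and Section 3 contains the main argument. The two theorems are proved in Sections 4 and 5, which are independent of each other. Section 6 gives further examples.

In all that follows, $\mathcal A$ is a **commutative unital real algebra**.

## 2. Basic Definitions and Notation

A *convex cone* in a real vector space $V$ is a non-empty set $\mathcal Q$ that is closed under addition and under multiplication by nonnegative numbers. An element $u\in\mathcal Q$ is an *order unit* of $\mathcal Q$ if for each $b\in V$ there is a $\lambda>0$ with $\lambda u+b\in\mathcal Q$. Every larger $\lambda$ then works as well.

**Definition 2.1.** A *semiring* of $\mathcal A$ is a convex cone $\mathcal S\subseteq\mathcal A$ with $1\in\mathcal S$ and $\mathcal S\mathcal S\subseteq\mathcal S$. It is *Archimedean* if $1$ is an order unit of $\mathcal S$.

For an Archimedean semiring we have $\mathcal A=\mathcal S-\mathcal S$.

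**Definition 2.2.** Let $\mathcal S$ be a semiring of $\mathcal A$ and let $\mathcal M$ be a module over the ring $\mathcal A$. An *$\mathcal S$-cone* in $\mathcal M$ is a convex cone $\mathcal Q\subseteq\mathcal M$ with $\mathcal S\mathcal Q\subseteq\mathcal Q$. An *$\mathcal S$-module* is an $\mathcal S$-cone in $\mathcal A$ that contains $1$.

Every $\mathcal S$-module contains $\mathcal S$. If $\mathcal Q$ is an $\mathcal S$-cone and $b\in\mathcal M$, then $\mathcal Q+\mathcal Sb$ is an $\mathcal S$-cone containing $\mathcal Q$ and $b$.

A *character* of $\mathcal A$ is a unital algebra homomorphism $\mathcal A\to\mathbb R$. We write $\operatorname{char}(\mathcal A,\mathcal C)$ for the set of characters that are nonnegative on a subset $\mathcal C$ of $\mathcal A$.

## 3. Cones over Archimedean Semirings

In this section $\mathcal S$ is an Archimedean semiring of $\mathcal A$, and $\mathcal M$ is a module over $\mathcal A$.

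**Lemma 3.1.** *Let $\mathcal Q$ be an $\mathcal S$-cone in $\mathcal M$ with order unit $u$, and let $b\in\mathcal M$. If $x\in(\mathcal Q+\mathcal Sb)\cap(\mathcal Q-\mathcal Sb)$, then $x+\varepsilon u\in\mathcal Q$ for all $\varepsilon>0$.*

**Proof.** Multiplying $b$ or $x$ by a positive number changes neither the hypothesis nor the conclusion. So we may assume $u+b\in\mathcal Q$. Write
$$
x=p+fb=q-gb\qquad\text{with } p,q\in\mathcal Q,\ f,g\in\mathcal S .
$$
After scaling $x,p,q,f,g$ by a common positive factor, we may also assume $1-f-g\in\mathcal S$. Since $gp+fq=(f+g)x$, we have
$$
u+(n+1)x=(1-f-g)(u+nx)+n(gp+fq)+p+f(u+b)+gu \tag{3.1}
$$
for all $n\in\mathbb N_0$. If $u+nx\in\mathcal Q$, then every term on the right lies in $\mathcal Q$. As $u\in\mathcal Q$, induction gives $u+nx\in\mathcal Q$ for all $n$. For $n\ge1/\varepsilon$ we obtain $x+\varepsilon u=\frac1n(u+nx)+(\varepsilon-\frac1n)u\in\mathcal Q$. ∎

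**Theorem 3.2.** *Let $\mathcal D$ be an $\mathcal S$-cone in $\mathcal M$ with order unit $u$. Suppose that $a\in\mathcal M$ satisfies $a-\varepsilon u\notin\mathcal D$ for all $\varepsilon>0$. Then there are a linear functional $L$ on $\mathcal M$ and a character $\varphi$ of $\mathcal A$ such that*
$$
L(u)=1,\qquad L\ge0\ \text{ on }\mathcal D,\qquad L(a)\le0,\qquad L(fb)=\varphi(f)L(b)\quad(f\in\mathcal A,\ b\in\mathcal M).
$$

**Proof.** By Zorn's lemma there is a maximal $\mathcal S$-cone $\mathcal Q\supseteq\mathcal D$ among those that contain no element $a-\varepsilon u$ with $\varepsilon>0$. We have $-u\notin\mathcal Q$, since otherwise $\mathcal Q=\mathcal M$. Moreover,
$$
\mathcal Q\cup(-\mathcal Q)=\mathcal M. \tag{3.2}
$$
Indeed, suppose that neither $b$ nor $-b$ lies in $\mathcal Q$. By maximality, both $\mathcal Q+\mathcal Sb$ and $\mathcal Q-\mathcal Sb$ contain $a-\varepsilon u$ for small $\varepsilon>0$. Lemma 3.1 then gives $a-\frac\varepsilon2u\in\mathcal Q$, a contradiction.

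For $b\in\mathcal M$ put
$$
L(b):=\inf\{\lambda\in\mathbb R\mid\lambda u-b\in\mathcal Q\}.
$$
This set is non-empty because $u$ is an order unit. It is also bounded below: fix $\mu$ with $\mu u+b\in\mathcal Q$; then $\lambda u-b\in\mathcal Q$ implies $(\lambda+\mu)u\in\mathcal Q$, so $\lambda\ge-\mu$.

For $\varepsilon>0$ we have $(L(b)+\varepsilon)u-b\in\mathcal Q$ and $(L(b)-\varepsilon)u-b\notin\mathcal Q$. Hence, by (3.2),
$$
\varepsilon u\pm\big(b-L(b)u\big)\in\mathcal Q\qquad\text{for all }\varepsilon>0. \tag{3.3}
$$
Because $-u\notin\mathcal Q$, no other number in place of $L(b)$ satisfies (3.3). Adding and scaling the relations (3.3) therefore shows that $L$ is linear, and clearly $L(u)=1$.

If $b\in\mathcal Q$, we can take $\mu=0$ above, so $L(b)\ge0$. By (3.3), $a-(L(a)-\varepsilon)u\in\mathcal Q$ for all $\varepsilon>0$, so $L(a)\le0$ by the choice of $\mathcal Q$.

Finally, set $\varphi(f):=L(fu)$ for $f\in\mathcal A$. Multiplying (3.3) by $f\in\mathcal S$ and applying $L$, we get
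$$
|L(fb)-\varphi(f)L(b)|\le\varepsilon\varphi(f)\qquad\text{for all }\varepsilon>0 .
$$
Thus $L(fb)=\varphi(f)L(b)$ for $f\in\mathcal S$, and hence for all $f\in\mathcal A=\mathcal S-\mathcal S$. Taking $b=gu$ with $g\in\mathcal A$ shows that $\varphi$ is multiplicative. Since $\varphi(1)=1$, it is a character. ∎

The case $\mathcal M=\mathcal A$ is the Archimedean Positivstellensatz for semirings.

**Corollary 3.3.** *For an $\mathcal S$-module $\mathcal C$ and $a\in\mathcal A$, the following statements are equivalent:*

*(i) $\varphi(a)>0$ for every $\varphi\in\operatorname{char}(\mathcal A,\mathcal C)$.*

*(ii) $a\in\varepsilon+\mathcal C$ for some $\varepsilon>0$.*

**Proof.** Clearly (ii) implies (i). If (ii) fails, apply Theorem 3.2 with $\mathcal M=\mathcal A$, $\mathcal D=\mathcal C$ and $u=1$. Then $L=\varphi$, and this character violates (i). ∎

In particular, $\mathcal C^\dagger:=\{a\in\mathcal A\mid a+\varepsilon\in\mathcal C\text{ for all }\varepsilon>0\}$ consists exactly of the elements that are nonnegative on $\operatorname{char}(\mathcal A,\mathcal C)$. So this cone contains $\mathcal S$ and all squares and is closed under products; that is, it is an Archimedean preordering. This recovers [SS22, Theorems 3.2 and 3.3].

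## 4. The Filtered Positivstellensatz

Let $\mathcal A$ be *filtered*. This means that $\mathcal A$ is the union of linear subspaces $\mathcal A^{(0)}\subseteq\mathcal A^{(1)}\subseteq\cdots$ with $1\in\mathcal A^{(0)}$ and $\mathcal A^{(m)}\mathcal A^{(n)}\subseteq\mathcal A^{(m+n)}$. Following [SS22], put $\mathcal A^{(0)}_0:=\{0\}$ and
$$
\mathcal A^{(n)}_0:=\{b\in\mathcal A^{(n)}\mid b^m\in\mathcal A^{(nm-1)}\text{ for some }m\in\mathbb N\},\qquad n\ge1 .
$$
For $n\ge1$, these are the representatives of the nilpotent elements of degree $n$ in the associated graded algebra $\bigoplus_{n\ge0}\mathcal A^{(n)}/\mathcal A^{(n-1)}$, where $\mathcal A^{(-1)}:=\{0\}$. The homogeneous nilpotent elements of positive degree span a graded ideal. The quotient by this ideal is the *symbol algebra*
$$
\mathcal A^{\mathrm{sb}}=\bigoplus_{n\ge0}\mathcal A^{(n)}/\mathcal A^{(n)}_0 .
$$
We write $[b]_n$ for the class of $b\in\mathcal A^{(n)}$ in the $n$-th summand, so that $[b]_m[c]_n=[bc]_{m+n}$. For a convex cone $\mathcal C\subseteq\mathcal A$, let $\mathcal C^{\mathrm{sb}}$ be the set of finite sums of elements $[c]_n$ with $n\in\mathbb N_0$ and $c\in\mathcal C\cap\mathcal A^{(n)}$.

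Given a semiring $\mathcal S$, an element $s\in(1+\mathcal S)\cap\mathcal A^{(1)}$ is *compatible with the filtration* if for every $n\in\mathbb N_0$ and $b\in\mathcal A^{(n)}$ there is a $\lambda>0$ with $\lambda s^n-b\in\mathcal S$.

**Theorem 4.1** (Schmüdgen–Schötz). *Let $\mathcal S$ be a semiring of the filtered algebra $\mathcal A$, let $\mathcal C$ be an $\mathcal S$-module, and let $s\in(1+\mathcal S)\cap\mathcal A^{(1)}$ be compatible with the filtration. For $k\in\mathbb N_0$ and $a\in\mathcal A^{(k)}$, the following statements are equivalent:*

*(i) $\varphi(a)>0$ for every $\varphi\in\operatorname{char}(\mathcal A,\mathcal C)$, and $\psi([a]_k)>0$ for every $\psi\in\operatorname{char}(\mathcal A^{\mathrm{sb}},\mathcal C^{\mathrm{sb}})$ satisfying $\psi([s]_1)=1$.*

*(ii) $s^\ell a\in\varepsilon s^{k+\ell}+\mathcal C$ for some $\varepsilon>0$ and $\ell\in\mathbb N_0$.*

**Proof.** (ii)⟹(i): The element $c:=s^\ell(a-\varepsilon s^k)$ lies in $\mathcal C\cap\mathcal A^{(k+\ell)}$. Let $\varphi$ and $\psi$ be as in (i). From $\varphi(c)\ge0$ and $\varphi(s)\ge1$ we get $\varphi(a)\ge\varepsilon$. Likewise, $\psi([a]_k)-\varepsilon=\psi([c]_{k+\ell})\ge0$.

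(i)⟹(ii): We work in the ring of fractions $\mathcal A[1/s]$. For $X\subseteq\mathcal A$ put
$$
\widetilde X:=\{b/s^n\mid n\in\mathbb N_0,\ b\in X\cap\mathcal A^{(n)}\}.
$$
Since $s\in\mathcal S\cap\mathcal A^{(1)}$, the rules for adding and multiplying fractions show that $\widetilde{\mathcal A}$ is a unital algebra, $\widetilde{\mathcal S}$ is a semiring of it, and $\widetilde{\mathcal C}$ is an $\widetilde{\mathcal S}$-module. By compatibility, $\widetilde{\mathcal S}$ is Archimedean.

Let $\rho\in\operatorname{char}(\widetilde{\mathcal A},\widetilde{\mathcal C})$. We claim that $\rho(a/s^k)>0$. Put $\tau:=\rho(1/s)\ge0$, and let $\rho_n(b):=\rho(b/s^n)$ for $b\in\mathcal A^{(n)}$. Each $\rho_n$ is linear and nonnegative on $\mathcal C\cap\mathcal A^{(n)}$. For $b\in\mathcal A^{(m)}$ and $c\in\mathcal A^{(n)}$ we have
$$
\rho_{m+n}(bc)=\rho_m(b)\rho_n(c),\qquad\rho_{n+1}(c)=\tau\rho_n(c),\qquad\rho_0(1)=\rho_1(s)=1. \tag{4.1}
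$$

*Case $\tau>0$.* By (4.1), the functionals $\tau^{-n}\rho_n$ extend one another and together define a character $\varphi\in\operatorname{char}(\mathcal A,\mathcal C)$. Hence $\rho_k(a)=\tau^k\varphi(a)>0$.

*Case $\tau=0$.* If $m,n\ge1$, $b\in\mathcal A^{(n)}$ and $b^m\in\mathcal A^{(nm-1)}$, then $\rho_n(b)^m=\tau\rho_{nm-1}(b^m)=0$. So each $\rho_n$ vanishes on $\mathcal A^{(n)}_0$. By (4.1), the formula $\psi([b]_n):=\rho_n(b)$ defines a character $\psi\in\operatorname{char}(\mathcal A^{\mathrm{sb}},\mathcal C^{\mathrm{sb}})$ with $\psi([s]_1)=1$. Hence $\rho_k(a)=\psi([a]_k)>0$.

This proves the claim. Corollary 3.3 now gives $a/s^k-\varepsilon=c/s^n$ for some $\varepsilon>0$, $c\in\mathcal C$ and $n\in\mathbb N_0$. Equality of these fractions means that, for some $j\in\mathbb N_0$,
$$
s^{j+n}(a-\varepsilon s^k)=s^{j+k}c .
$$
The right-hand side lies in $\mathcal C$, so (ii) holds with $\ell=j+n$. ∎

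## 5. Cylindrical Extensions of Archimedean Semirings

From now on $\mathcal S$ is an Archimedean semiring of $\mathcal A$ and $\mathcal C$ is an $\mathcal S$-module.

For a convex cone $P$ in a real vector space $V$, let $\mathcal C\otimes P\subseteq\mathcal A\otimes V$ be the set of finite sums of elements $c\otimes p$ with $c\in\mathcal C$ and $p\in P$. For $a\in\mathcal A\otimes V$ and a character $\varphi$ of $\mathcal A$, we write $a^\varphi:=(\varphi\otimes\mathrm{id})(a)\in V$. We identify $\mathcal A\otimes\mathbb R[z]$ with $\mathcal A[z]$. The cone of real polynomials that are nonnegative on a set $J$ is denoted by $\operatorname{Pos}(J)$.

For finitely generated $\mathcal A$ and $\mathcal C=\mathcal S$, the equivalence in the next theorem is [SS22, Theorem 11.1].

**Theorem 5.1.** *Let $J\subseteq\mathbb R$ be closed and unbounded. For $k\in\mathbb N_0$ and $a=\sum_{i=0}^{2k}a_iz^i\in\mathcal A[z]$, the following statements are equivalent:*

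*(i) For every $\varphi\in\operatorname{char}(\mathcal A,\mathcal C)$ we have $\varphi(a(\eta))>0$ for all $\eta\in J$, and $\varphi(a_{2k})>0$.*

*(ii) $a\in\varepsilon(1+z^2)^k+\mathcal C\otimes\operatorname{Pos}(J)$ for some $\varepsilon>0$.*

*In (ii), the factors from $\operatorname{Pos}(J)$ can be chosen of degree at most $2k$.*

The reason is that strict positivity in a tensor product can be tested at one character at a time.

**Proposition 5.2.** *Let $P$ be a convex cone in $V$ with order unit $e$, and let $a\in\mathcal A\otimes V$. Suppose that for each $\varphi\in\operatorname{char}(\mathcal A,\mathcal C)$ there is a $\delta_\varphi>0$ with $a^\varphi\in\delta_\varphi e+P$. Then $a\in\varepsilon(1\otimes e)+\mathcal C\otimes P$ for some $\varepsilon>0$.*

**Proof.** The set $\mathcal D:=\mathcal C\otimes P$ is an $\mathcal S$-cone in the module $\mathcal A\otimes V$, and it contains $u:=1\otimes e$. Given $f\in\mathcal A$ and $v\in V$, choose $\lambda>0$ with $\lambda\pm f\in\mathcal S$ and $\lambda e\pm v\in P$. The usual product identity
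$$
2(\lambda^2u+f\otimes v)=(\lambda+f)\otimes(\lambda e+v)+(\lambda-f)\otimes(\lambda e-v)
$$
gives $\lambda^2u+f\otimes v\in\mathcal D$. Taking sums, we see that $u$ is an order unit of $\mathcal D$.

Suppose the assertion fails, and take $L$ and $\varphi$ from Theorem 3.2. For $c\in\mathcal C$ we have $\varphi(c)=L(c\otimes e)\ge0$, so $\varphi\in\operatorname{char}(\mathcal A,\mathcal C)$. Since $L(f\otimes v)=\varphi(f)L(1\otimes v)$ and $L\ge0$ on $1\otimes P$, we obtain
$$
0\ge L(a)=L(1\otimes a^\varphi)\ge\delta_\varphi L(u)=\delta_\varphi>0,
$$
a contradiction. ∎

**Proof of Theorem 5.1.** Put $e:=(1+z^2)^k$. For each character $\varphi$, the function $a^\varphi/e$ is continuous on $\mathbb R$ and tends to $\varphi(a_{2k})$ at $\pm\infty$. As $J$ is closed and unbounded, (i) is therefore equivalent to
$$
\delta_\varphi:=\inf_{\eta\in J}\frac{a^\varphi(\eta)}{e(\eta)}>0\qquad\text{for every }\varphi\in\operatorname{char}(\mathcal A,\mathcal C).
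$$

(ii)⟹(i): Applying $\varphi$ to (ii) gives $\delta_\varphi\ge\varepsilon$.

(i)⟹(ii): Let $V$ be the space of real polynomials of degree at most $2k$, and let $P:=V\cap\operatorname{Pos}(J)$. Then $e$ is an order unit of $P$, because $e\pm z^i\ge0$ on $\mathbb R$ for $0\le i\le2k$. Moreover, $a^\varphi-\delta_\varphi e\in P$ by the definition of $\delta_\varphi$. Proposition 5.2 gives $a\in\varepsilon e+\mathcal C\otimes P$ for some $\varepsilon>0$. This is (ii) together with the degree bound. ∎

## 6. Further Examples

Other choices of $V$, $P$ and $e$ in Proposition 5.2 give further denominator-free certificates.

**Example 6.1** (*Semibounded sets and arbitrary degree*). Let $J\subseteq\mathbb R$ be closed, unbounded and bounded below, and let $\alpha<\min J$. Take for $V$ the real polynomials of degree at most $m$, and put $P:=V\cap\operatorname{Pos}(J)$ and $e:=(z-\alpha)^m$. For $p\in V$, the function $p/e$ is continuous on $J$ and tends at $+\infty$ to the coefficient of $z^m$ in $p$. It is thus bounded on $J$, so $e$ is an order unit of $P$.

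Let $a=\sum_{i=0}^ma_iz^i\in\mathcal A[z]$, and suppose that $a^\varphi>0$ on $J$ and $\varphi(a_m)>0$ for every $\varphi\in\operatorname{char}(\mathcal A,\mathcal C)$. Then $\inf_J a^\varphi/e>0$ for each such $\varphi$, and hence
$$
a\in\varepsilon(z-\alpha)^m+\mathcal C\otimes\operatorname{Pos}(J)\qquad\text{for some }\varepsilon>0 .
$$
This proves the variant for semibounded sets that is indicated in [SS22, Sections 10 and 11].

**Example 6.2** (*Several unbounded variables*). Let $J$ be a non-empty subset of $\mathbb R^d$. Take for $V$ the real polynomials in $z_1,\dots,z_d$ of degree at most $2k$, and put $P:=V\cap\operatorname{Pos}(J)$ and $e:=(1+z_1^2+\dots+z_d^2)^k$. Every monomial in $V$ is bounded in absolute value by $e$, so $e$ is an order unit of $P$. Consequently, if $a\in\mathcal A\otimes V$ satisfies $\inf_Ja^\varphi/e>0$ for every $\varphi\in\operatorname{char}(\mathcal A,\mathcal C)$, then $a\in\varepsilon e+\mathcal C\otimes\operatorname{Pos}(J)$ for some $\varepsilon>0$.
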